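\documentclass{lmcs}

\keywords{modal logic, finite model theory, bisimulation safety, locality, unravelling}

\usepackage{hyperref}
\usepackage{amssymb}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\last}{\mathrm{last}}
\newcommand{\dneg}{{\sim}}

\begin{document}

\title[Bisimulation Safety in the Finite]{Why does the Bisimulation Safety Theorem hold in the finite?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Van Benthem, ten Cate and Yang recently proved that, over finite structures, the first-order definable relations that are safe for bisimulation are exactly those defined by modal programs. We give a short proof from the definitions, built on one explicit bisimulation between finite trees and one induction on first-order formulas. It needs neither Rosen's theorem nor any result about infinite structures, and it makes no use of complete additivity. The same argument proves the theorem over arbitrary structures and yields optimal depth bounds.
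\end{abstract}

\maketitle

\section{Introduction}

Semantic characterizations of fragments of first-order logic are traditionally proved by compactness or saturation. These tools are lost over finite structures, and often the theorems are lost with them. The two basic results about bisimulation are exceptions. Van Benthem's characterization of the bisimulation-invariant formulas~\cite{vB76} was established in the finite by Rosen~\cite{Rosen97}, and Otto~\cite{Otto04} later gave an elementary proof covering both settings. Its companion for binary relations, the Bisimulation Safety Theorem~\cite{vB98}, was established in the finite only recently, by van Benthem, ten Cate and Yang~\cite{BCY26}.

Their proof, the only earlier one known to us, is a reduction to the classical case. Rosen's theorem turns a safe formula into a modal formula that is completely additive over finite structures. Complete additivity is then lifted to arbitrary structures, using the finite model property, unravelling, and either a result on monadic second-order logic over trees~\cite{Wal02} or, as the authors indicate, a pruning argument. Finally, the desired program is supplied by the syntactic characterization of complete additivity in~\cite{vB98}, which is itself the main step of the classical proof.

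In this paper we read the program off directly from finite trees.
\begin{enumerate}
\item On the modal side, we describe each path $s$ in an unravelling of bounded depth by a program. Every execution of that program gives a bisimulation in which $s$ has just one partner.
\item On the first-order side, we show that a safe formula can be evaluated in such an unravelling. It is then equivalent to the union of the programs of the paths that it selects.
\end{enumerate}
No outside result is used, and the two classical theorems and Rosen's theorem all follow from the argument.

The techniques have clear antecedents. Describing a path by alternating tests and steps, and matching two distinguished branches after duplicating subtrees, are ideas from van Benthem's classical proof~\cite{vB98}; see also~\cite[Section~2.7]{BdRV}. Our trees are truncations, for $\kappa=2$, of the $\kappa$-expansions used in the study of additivity and safety for the $\mu$-calculus~\cite{Hol98,FV18}. The second step adapts Otto's combination of partial unravelling and locality~\cite{Otto04}, and Lemma~\ref{lem:swap} is a form of Gaifman locality~\cite{Gai82}, proved by the usual halving of distances. What we add is the observation that these devices apply to the binary formula itself, at a fixed finite depth, so that all three stages of the reduction above can be dropped.

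\section{The modal setting}\label{sec:modal}

We use the standard terminology of~\cite{BdRV}. A \emph{structure} is a Kripke model $M=(W,(R_a)_{a\in A},V)$, also viewed as a first-order structure with unary and binary relations. A \emph{bisimulation} is a relation between two structures that links only worlds satisfying the same propositional variables, and that has the back and forth properties for each $R_a$. A \emph{bounded morphism} is a function whose graph is a bisimulation. We take the signature to be finite and non-empty; as explained in Section~\ref{sec:safety}, its finiteness is no restriction.

\subsection{Programs and tests}

\emph{Modal programs} are given by
\[
\pi ~::=~ p? \mid a \mid \pi;\pi \mid \pi\cup\pi \mid \dneg\pi .
\]
A program $\pi$ denotes a binary relation $\sem{\pi}_M$. Here $p?$ denotes the identity on $V(p)$, $a$ denotes $R_a$, the two binary operations are composition and union, and $\dneg\pi$ denotes the identity on the worlds without a $\pi$-successor. The \emph{standard translation} of $\pi$ is the first-order formula, with free variables $x,y$, obtained by writing out these clauses.

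For every modal formula $\chi$ there is a program $\chi?$ denoting the identity on the worlds that satisfy $\chi$. Indeed, with $\alpha$ any program, put
\[
\bot? := (\dneg\alpha);\alpha,\qquad
(\neg\chi)? := \dneg(\chi?),\qquad
(\chi\land\chi')? := \chi?;\chi'?,\qquad
(\langle a\rangle\chi)? := \dneg\dneg(a;\chi?).
\]
We will test the usual \emph{characteristic formulas}. For a world $w$ of $M$, let $\chi^0_w$ be the conjunction of the literals true at $w$, and let
\[
\chi^{j+1}_w ~:=~ \chi^0_w\land\bigwedge_{a\in A}\Big(\bigwedge_{wR_av}\langle a\rangle\chi^j_v ~\land~ [a]\bigvee_{wR_av}\chi^j_v\Big),
\]
with repeated conjuncts and disjuncts omitted. By induction on $j$, we have $M,w\models\chi^j_w$, and for each $j$ only finitely many formulas $\chi^j_w$ arise as $M$ and $w$ vary.

\subsection{Unravelling with doubled edges}

\begin{defi}
A \emph{path} from $w$ in $M$ is a sequence
\[
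s=\langle w_0,a_1,b_1,w_1,\dots,a_k,b_k,w_k\rangle
\]
with $w_0=w$, $w_{i-1}R_{a_i}w_i$ and $b_i\in\{0,1\}$. Its \emph{length} is $k$, and $\last(s):=w_k$. The tree $T_n(M,w)$ consists of the paths from $w$ of length at most $n$, and has root $\langle w\rangle$. The $a$-successors of $s$ are its extensions by one step labelled $a$, and $s$ satisfies the same propositional variables as $\last(s)$. The \emph{program of} $s\in T_n(M,w)$ is
\[
\pi_s ~:=~ \chi^{n}_{w_0}?\,;\,a_1\,;\,\chi^{n-1}_{w_1}?\,;\,\cdots\,;\,a_k\,;\,\chi^{n-k}_{w_k}? .
\]
\end{defi}

Note that $(w,\last(s))\in\sem{\pi_s}_M$, that $T_n(M,w)$ is finite if $M$ is, and that for fixed $n$ there are only finitely many programs $\pi_s$ altogether. The bits $b_i$ give every successor a twin. This is what allows the following bisimulation to steer clear of a chosen branch.

\begin{lem}\label{lem:branch}
Let $s\in T_n(M,w)$ and $(w',v')\in\sem{\pi_s}_{M'}$. Then there is a bisimulation between $T_n(M,w)$ and $T_n(M',w')$ that links the roots, and that links $s$ only to a single path, which ends in $v'$.
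\end{lem}

\begin{proof}
Write $s$ as above. An execution of $\pi_s$ from $w'$ to $v'$, with all bits set to $0$, is a path $t\in T_n(M',w')$ that ends in $v'$ and has labels $a_1,\dots,a_k$. Let $s_j$ and $t_j$ be the prefixes of $s$ and $t$ of length $j\le k$. Let $Z$ link $u\in T_n(M,w)$ to $u'\in T_n(M',w')$ if they have the same length $j$ and
\begin{enumerate}
\item[(I)] $M',\last(u')\models\chi^{n-j}_{\last(u)}$, and
\item[(II)] if $u$ is a prefix of $s$, then $u'=t_j$.
\end{enumerate}
The tests in $\pi_s$ ensure that $Z$ links $s_j$ to $t_j$ for every $j\le k$. In particular it links the roots, and by (II) the only partner of $s$ is $t$.

Suppose that $Z$ links $u$ and $u'$, of length $j$. By (I) they satisfy the same propositional variables. If $j=n$, both are leaves, so assume $j<n$.

\smallskip\noindent\emph{Forth.}
Let $z$ be an $a$-successor of $u$. If $z$ is a prefix of $s$, then so is $u$. Thus $u'=t_j$ and $a=a_{j+1}$, and we answer with $t_{j+1}$. Otherwise (II) is vacuous for $z$, and the conjunct $\langle a\rangle\chi^{n-j-1}_{\last(z)}$ in (I) provides an $a$-successor of $u'$ linked to $z$.

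\smallskip\noindent\emph{Back.}
Let $z'$ be an $a$-successor of $u'$. By the $[a]$-conjunct in (I), $\last(u)$ has an $a$-successor $v$ such that $M',\last(z')\models\chi^{n-j-1}_v$. Two $a$-successors of $u$ end in $v$, and at least one of them is not a prefix of $s$. That one is linked to $z'$.
\end{proof}

\section{The first-order setting}\label{sec:FO}

\subsection{Bisimulation safety}\label{sec:safety}

For a first-order formula $\phi(x,y)$, which may contain equality, write
\[
\phi^M(w):=\{v\mid M\models\phi(w,v)\}.
\]
The formula is \emph{safe for bisimulation over finite structures} if, whenever a bisimulation $Z$ between finite structures $M$ and $M'$ links $w$ to $w'$, it links each element of $\phi^M(w)$ to an element of $\phi^{M'}(w')$, and vice versa. In particular, every bounded morphism $f:M\to M'$ between finite structures then satisfies
\begin{equation}\label{eq:morphism}
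\phi^{M'}(f(w))=f\big[\phi^M(w)\big].
\end{equation}

\begin{thmC}[{\cite[Section~3.1]{BCY26}}]\label{thm:main}
For every first-order formula $\phi(x,y)$, the following are equivalent:
\begin{enumerate}
\item $\phi$ is safe for bisimulation over finite structures,
\item $\phi$ is equivalent over finite structures to the standard translation of a modal program.
\end{enumerate}
\end{thmC}

It suffices to prove this for a finite signature containing the symbols of $\phi$. Safety passes to such a signature by interpreting all other symbols as empty, and equivalence to a program passes back by taking reducts.

In view of Lemma~\ref{lem:branch}, what remains is to show that a safe formula can be evaluated in $T_n(M,w)$ instead of $M$.

\subsection{Cutting off at finite depth}

We start with a locality lemma. It says that a formula cannot notice a symmetry being applied to its low arguments, provided that its other arguments lie much higher.

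\begin{lem}\label{lem:swap}
Let each element of a structure $C$ have a \emph{level} in $\mathbb N$, such that the levels of the two ends of any edge differ by at most one. Let $\sigma$ be a level-preserving automorphism of the substructure induced by the elements of level at most $n$. Suppose that $i,q\in\mathbb N$ satisfy $i+2^q\le n+1$, that all entries of $\bar c$ have level at most $i$, and that all entries of $\bar d$ have level greater than $i+2^q$. (Either tuple may be empty.) Then, for every formula $\theta$ of quantifier rank at most $q$,
\[
C\models\theta(\bar c,\bar d)\quad\text{iff}\quad C\models\theta(\sigma\bar c,\bar d).
\]
\end{lem}

\begin{proof}
We use induction on $\theta$, for all $i,q,\bar c,\bar d$ at once. An atom involving only $\bar c$ keeps its truth value because $\sigma$ is an automorphism, and an atom involving only $\bar d$ is unchanged. An atom involving both is false on both sides, since the levels of its arguments differ by at least two. The Boolean cases are immediate.

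Let $\theta=\exists z\,\theta'$, so that $q\ge1$, and put $m:=i+2^{q-1}\le n$. If an element $u$ has level at most $m$, add it to $\bar c$ and apply the induction hypothesis with $m$ and $q-1$. Otherwise, add it to $\bar d$ and apply the induction hypothesis with $i$ and $q-1$. This gives
\[
C\models\theta'(\bar c,\bar d,u)\quad\text{iff}\quad C\models\theta'(\sigma\bar c,\bar d,u^*),
\]
where $u^*=\sigma u$ in the first case and $u^*=u$ in the second. As $u\mapsto u^*$ is a permutation of $C$, the claim follows.
\end{proof}

\begin{lem}\label{lem:cut}
Let $\phi(x,y)$ have quantifier rank $q$ and be safe for bisimulation over finite structures, and let $n:=2^{q+1}-1$. For every finite $M$ and every world $w$ of $M$,
\[
\phi^M(w)=\last\big[\phi^{T_n(M,w)}(\langle w\rangle)\big].
\]
\end{lem}

\begin{proof}
Let $T:=T_n(M,w)$. Form $U$ from the disjoint union of $T$ and $M$ by adding, for each $a\in A$ and each path $s$ of length $n$, an $a$-edge from $s$ to every $a$-successor of $\last(s)$ in $M$. The map $\last$, extended by the identity on $M$, is a bounded morphism from $U$ to $M$. By~\eqref{eq:morphism}, it is therefore enough to show that $\phi^T(\langle w\rangle)=\phi^U(\langle w\rangle)$.

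Let $C$ be the disjoint union of $T$ and $U$. Give both copies of each path its length as their level, and give the worlds of $M$ level $n+1$. Let $\sigma$ exchange the two copies of each path. Then $C$ and $\sigma$ are as in Lemma~\ref{lem:swap}.

Let $r$ be either copy of the root. The inclusions of $T$ and $U$ into $C$ are bounded morphisms. So, by~\eqref{eq:morphism}, $\phi^C(r)$ and $\phi^C(\sigma r)$ are the two sets to be compared, each lying in its own summand of $C$. In particular, they are disjoint.

Take $u\in\phi^C(r)$. If $u$ had level greater than $2^q$, then Lemma~\ref{lem:swap} with $i=0$, $\bar c=r$ and $\bar d=u$ would give $u\in\phi^C(\sigma r)$, contradicting disjointness. Hence $u$ is a path of length at most $2^q$. Now Lemma~\ref{lem:swap} with $i=2^q$, $\bar c=(r,u)$ and $\bar d$ empty gives $\sigma u\in\phi^C(\sigma r)$. The two choices of $r$ yield the two required inclusions.
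\end{proof}

\subsection{Reading off the program}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From 1 to 2: let $n$ be as in Lemma~\ref{lem:cut}, and put
\[
\pi~:=~\bigcup\big\{\pi_s \;\big|\; M\text{ finite},\ w\text{ a world of }M,\ s\in\phi^{T_n(M,w)}(\langle w\rangle)\big\}.
\]
This is a union of finitely many programs, to be read as $\bot?$ if there are none.

Suppose that $M$ is finite and $M\models\phi(w,v)$. By Lemma~\ref{lem:cut}, $v=\last(s)$ for some $s\in\phi^{T_n(M,w)}(\langle w\rangle)$. Hence $(w,v)\in\sem{\pi_s}_M\subseteq\sem{\pi}_M$.

Conversely, suppose that $M'$ is finite and $(w',v')\in\sem{\pi_s}_{M'}$, with $M$, $w$ and $s$ as in the definition of $\pi$. Apply safety to the bisimulation of Lemma~\ref{lem:branch}. It shows that $s$ has a partner in $\phi^{T_n(M',w')}(\langle w'\rangle)$, and that partner ends in $v'$. By Lemma~\ref{lem:cut}, $M'\models\phi(w',v')$.

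From 2 to 1: by induction on $\pi$, every bisimulation has the back and forth properties for $\sem{\pi}$. For $p?$ and $a$ this holds by definition, and the properties pass to compositions and unions. For $\dneg\pi$, the induction hypothesis shows that linked worlds agree on whether they have a $\pi$-successor.
\end{proof}

\subsection{What else the proof gives}

\begin{rem}[Arbitrary structures]
Finiteness of structures played no role, except that our constructions had to preserve it. Dropping that restriction throughout gives a proof of the classical Safety Theorem~\cite{vB98} without compactness or saturation.
\end{rem}

\begin{rem}[Invariance]
If $\psi(x)$ is bisimulation-invariant, then $x=y\land\psi(x)$ is safe, and every path $s$ in the definition of $\pi$ is a root. So $\psi$ is equivalent to a finite disjunction of formulas $\chi^n_w$. This recovers the theorems of van Benthem~\cite{vB76} and Rosen~\cite{Rosen97}.
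\end{rem}

\begin{rem}[Bounds]
The proof of Lemma~\ref{lem:cut} shows that the selected paths have length at most $2^q$. A safe formula of quantifier rank $q$ is thus equivalent to a finite union of programs
\[
\chi_0?;a_1;\chi_1?;\cdots;a_k;\chi_k?
\]
in which $k\le2^q$ and $\chi_i$ has modal depth at most $n-i$, where $n=2^{q+1}-1$.

Neither $2^q$ nor $n$ can be lowered, by a variant of the usual example for the unary case (cf.~\cite{Otto04}). Put $\delta_0(x,y):=R_a(x,y)$, $\eta_0(y):=P(y)$, and
\[
\delta_{j+1}(x,y):=\exists z(\delta_j(x,z)\land\delta_j(z,y)),\qquad
\eta_{j+1}(y):=\exists z(\delta_j(y,z)\land\eta_j(z)).
\]
The formula $\delta_q(x,y)\land\eta_q(y)$ has rank $q$. It is safe, being equivalent to the program $a^{2^q};(\langle a\rangle^{2^q-1}p)?$. On an $a$-chain $w_0,\dots,w_n$, it holds of $(w_0,w_{2^q})$ exactly if $p$ is true at $w_n$. An equivalent union of the above form must therefore have a member with $k=2^q$ in which some test $\chi_i$, evaluated at $w_i$, depends on the valuation at $w_n$. That test has depth at least $n-i$.
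\end{rem}

\section{Conclusion}

The Safety Theorem holds in the finite for two reasons. A safe first-order formula sees only a bounded part of the unravelling, and once edges are doubled, any one branch of that part can be isolated by a bisimulation. Both facts are witnessed by constructions that keep finite structures finite. In~\cite{BCY26} it is observed that the prominent preservation theorems that survive in the finite come with effective bounds on the defining formulas. The proof above exhibits such bounds for safety, and they are exact.

\end{document}
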